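\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dl}{\delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}

\title{A short proof of global existence for 3-D quasilinear wave equations
with small initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 3-D equation $\sum_{i,j=0}^3g^{ij}(u,\p u)\p^2_{ij}u=0$ with small,
smooth, compactly supported data, where
$g^{ij}=c^{ij}+d^{ij}u+\sum_ke^{ij}_k\p_ku+O(|u|^2+|\p u|^2)$ and $(c^{ij})$ is the
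Minkowski metric. Ding, Liu and Yin, building on work of Alinhac and Lindblad, proved
that the solution is global if the $e^{ij}_k$ satisfy the null condition, whatever the
$d^{ij}$ are. We give a short proof which quotes only the local existence theory and
the Klainerman--Sobolev inequality. Translations are given degree one and the other
Klainerman fields degree two. One commutator inequality then yields both the decay
estimates and the energy estimates, by induction on the degree. A single weight
controls the null terms and the terms containing $u$ itself, and its Hardy inequality
follows from a monotonicity property.
\end{abstract}

\section{Introduction and main results}

We study the Cauchy problem in $[0,\infty)\times\R^3$
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\Box_gu\equiv\sum_{i,j=0}^3g^{ij}(u,\p u)\p^2_{ij}u=0,\\
&(u,\p_tu)|_{t=0}=(\ve u_0,\ve u_1).
\end{aligned}
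\right.
\end{equation}
Here $x_0=t$, $\p=(\p_0,\dots,\p_3)$, and $u_0,u_1\in C_0^\infty(B(0,1))$. The
coefficients $g^{ij}=g^{ji}$ are smooth, with Taylor expansions
\begin{equation}\label{taylor}
g^{ij}=c^{ij}+d^{ij}u+\sum_{k=0}^3e^{ij}_k\p_ku+R^{ij}(u,\p u),\qquad
R^{ij}=O(|u|^2+|\p u|^2),
\end{equation}
where $(c^{ij})=\mathrm{diag}(-1,1,1,1)$. The null condition is
\begin{equation}\label{null}
\sum_{i,j,k=0}^3e^{ij}_k\om_i\om_j\om_k=0\qquad
\text{for }\om_0=-1,\ (\om_1,\om_2,\om_3)\in\mathbb S^2.
\end{equation}

If all $d^{ij}$ vanish, then \eqref{null} implies global existence for small $\ve$,
by Christodoulou \cite{C} and Klainerman \cite{K2}. Without \eqref{null}, small
solutions can blow up, see John \cite{J}.

If $g^{ij}$ depends only on $u$, then small solutions are always global. For
$\p_t^2u=c(u)^2\Delta u$ this is due to Lindblad \cite{L1} in the radial case and to
Alinhac \cite{A2} in general. Arbitrary $g^{ij}(u)$ were treated by Lindblad
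\cite{L2}. These solutions do not behave like free waves, and their asymptotics are
described in \cite{DP,Y}.

If both $d^{ij}$ and $e^{ij}_k$ are present and \eqref{null} fails, blowup results
can be found in Ding, Witt and Yin \cite{DWY}. When \eqref{null} holds, Ding, Liu and
Yin \cite{DLY} proved global existence by extending the method of \cite{L2}, several
of whose lemmas they quote. Our purpose is to give a short, self-contained proof of
their theorem.

\begin{theorem}\label{main}
Assume \eqref{null}. There is $\ve_0>0$ such that for $0<\ve<\ve_0$ the problem
\eqref{eq} has a global $C^\infty$ solution. It satisfies
$|\p u|\le C\ve(1+t)^{-1}$ and $|\p^2u|\le C\ve(1+t)^{-1+C\ve}$.
\end{theorem}

\begin{remark}
The existence statement is Theorem 1.1 of \cite{DLY}. The remainder $R^{ij}$, which
is discarded there as inessential, is kept here. Hence the existence theorem of
\cite{L2} for scalar equations with smooth data is included. We do not pursue the
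finer decay inside the light cone given in \cite[Proposition 3.9]{DLY}, since the
proof does not need it.
\end{remark}

Let us comment on the proof. Commuting \eqref{eq} with a product $Z^I$ of Klainerman
fields produces the term $(Z^Iu)\p^2u$. Since $\p^2u$ may decay only like
$t^{-1+C\ve}$, Gronwall's inequality does not apply directly. We keep the remedy of
Alinhac \cite{A2} and Lindblad \cite{L2}: integrate along radial characteristics,
bound $\p^2u$ in terms of a phase $\rho$ that is constant along them, and use an
energy weight built from $\rho$ together with a Hardy inequality. The bounds in
Lemmas \ref{first} and \ref{second}, the factor $t^{\kappa\eta\psi}$ in our weight,
the completion of the square in \eqref{square}, the splitting \eqref{split}, and the
idea of estimating translations before the other fields all have their origin in
these two papers. The control of tangential derivatives by a weight is Alinhac's ghost
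weight method \cite{A1}. The simplifications are the following.

\begin{enumerate}
\item We give degree one to translations and degree two to the other fields. Then all
commutator terms but two are estimated without using any structure, and one inequality,
Lemma \ref{comm}, serves for both decay and energy. It replaces the successive decay
lemmas and the two-parameter inductions of \cite[\S3, \S5]{DLY} and \cite{L2}.

\item The weighted Hardy inequality is Cauchy--Schwarz, combined with a monotonicity
property that propagates along characteristics. No bound for the second derivatives of
$\rho$ is required.

\item The phase involves only the term $d^{ij}u$. The null terms and $R^{ij}$ are
errors in a single transport inequality, Lemma \ref{transport}, which holds up to the
axis. Thus we need no null frame, no preliminary family of characteristics, and no
estimates for derivatives of the null part of the characteristic speed.

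\item The weight depends only on $t$ and $\rho$, and it also acts as the ghost weight.
The weak decay comes directly from the Klainerman--Sobolev inequality, so the
$L^1$--$L^\infty$ estimate used in \cite[\S6]{DLY} is not needed.
\end{enumerate}

Section 2 contains the weak decay estimates and the transport inequality. In Section 3
we construct the phase and prove the sharp bounds for $\p u$ and $\p^2u$. Section 4
treats the weight, and Section 5 the higher order estimates. Theorem \ref{main} is
proved in Section 6.

\medskip
\noindent\textbf{Notation.} Repeated indices are summed, Latin ones from $0$ to $3$
and Greek ones from $1$ to $3$. We put
\[
r=|x|,\qquad q=t-r,\qquad \om_0=-1,\qquad \om_\alpha=x_\alpha/r,\qquad
\pb_i=\p_i+\om_i\p_t ,
\]
so that $\pb_0=0$. The letter $Z$ stands for any of the fields
\[
\p_i,\qquad S=t\p_t+x_\alpha\p_\alpha,\qquad
\Gamma_{0\alpha}=t\p_\alpha+x_\alpha\p_t,\qquad
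\Gamma_{\alpha\beta}=x_\beta\p_\alpha-x_\alpha\p_\beta .
\]
For a product $Z^I$ of such fields, \emph{$|I|$ is its degree, in which each $\p_i$
counts $1$ and each other field counts $2$}. We write
\[
|v|_n=\sum_{|I|\le n}|Z^Iv|,\qquad |\p v|_n=\sum_{|I|\le n}|\p Z^Iv|,
\]
and likewise $|\p^2v|_n$ and $|\pb v|_n$, always with $Z^I$ applied first. These
quantities are zero for $n<0$. Finally, $H^{ij}=g^{ij}-c^{ij}$ and
$Q(f,v)=e^{ij}_k\p_kf\,\p^2_{ij}v$.

\section{Preliminaries}

We translate time so that \emph{the data are given at $t=2$}. We also modify $g^{ij}$
outside a small neighborhood of the origin so that $H^{ij}$ is a compactly supported
function of $(u,\p u)$ with $\sum|H^{ij}|\le1/10$. This is harmless, because the
solution will stay in that neighborhood. Two standard facts are used without proof.

\medskip
\noindent\textbf{(I) Local existence} (\cite[Chapter VI]{H}, \cite[Chapter I]{S}).
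There is a unique smooth solution on a maximal interval $[2,T^*)$, and it vanishes for
$q\le1$. If $T^*<\infty$, then $|u|+|\p u|+|\p^2u|$ is unbounded.

\medskip
\noindent\textbf{(II) The Klainerman--Sobolev inequality} (\cite{K1},
\cite[Section 6.5]{H}). If $v$ is smooth and has bounded support in $x$, then
$(1+t+r)(1+|q|)^{1/2}|v(t,x)|\le C\sum\|Z^Iv(t)\|_{L^2}$, where the sum is over all
products of at most two fields.

\medskip
Fix $T<T^*$. All pointwise estimates refer to the region
\[
\mathcal D=\{2\le t\le T,\ r>0,\ q\ge1\},
\]
in which $1\le q\le t$ and $r\le t$. Translations commute with each other, and
$[Z,\p_i]$ is a constant linear combination of translations. Therefore
\begin{equation}\label{order}
Z^I\p_iv=\p_iZ^Iv+O(|\p v|_{|I|-2}),\qquad
Z^I\p^2_{ij}v=\p^2_{ij}Z^Iv+O(|\p^2v|_{|I|-2}).
\end{equation}
Also $|\p v|_n\le C|v|_{n+1}$ and $|\p^2v|_n\le C|\p v|_{n+1}$, by the definition of
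the degree.

\begin{lemma}
For smooth $v,f$ and $n\ge0$,
\begin{gather}
q|\p v|_n+t|\pb v|_n\le C|v|_{n+2},\qquad
q|\p^2v|_n+t|\pb\p v|\le C|\p v|_{n+2},\label{gain}\\
t|\p v|\le C\big(r|\p_tv|+|v|_2\big),\label{recover}\\
\p^2_{ij}v=\om_i\om_j\p_t^2v+O(|\pb\p v|),\label{hess}\\
|Q(f,v)|\le C\big(|\pb f|\,|\p^2v|+|\p f|\,|\pb\p v|\big).\label{Q}
\end{gather}
\end{lemma}

\begin{proof}
The identities $(t^2-r^2)\p_t=tS-x_\alpha\Gamma_{0\alpha}$ and
$t\pb_\alpha=\Gamma_{0\alpha}+q\om_\alpha\p_t$ give $q|\p v|+t|\pb v|\le C|v|_2$.
Applying this to $Z^Iv$ and $\p Z^Iv$ gives \eqref{gain}. The identities
$t\p_\alpha=\Gamma_{0\alpha}-x_\alpha\p_t$ and $t\p_t=S-x_\alpha\p_\alpha$ give
\eqref{recover}. For \eqref{hess} and \eqref{Q}, substitute $\p_i=\pb_i-\om_i\p_t$
and use \eqref{null}.
\end{proof}

Put $\dl=1/100$. Until the end of Section 5 we assume that
\begin{equation}\label{boot}
E(t):=\sum_{|I|\le20}\|\p Z^Iu(t)\|_{L^2}^2\le\eta^2t^{2\dl}\qquad(2\le t\le T)
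\end{equation}
for some $0<\eta\le\eta_0$. In Sections 2--5, all constants $C$, including those in
exponents and in $O(\cdot)$, depend only on the functions $g^{ij}$. Finitely many of
them occur, and $\eta_0$ is so small that $C\eta\le\dl$ for each of them.

We apply (II) to $\p Z^Iu$, integrate in $r$ from $q=1$, and use \eqref{gain}. This
gives the weak decay estimates
\begin{equation}\label{weak}
\begin{gathered}
|\p u|_{16}\le C\eta t^{-1+\dl}q^{-1/2},\qquad
|u|_{16}\le C\eta t^{-1+\dl}q^{1/2},\qquad
|\pb u|_{14}\le C\eta t^{-2+\dl}q^{1/2},\\
|\p^2u|\le C\eta t^{-1+\dl}q^{-3/2},\qquad
|\pb\p u|\le C\eta t^{-2+\dl}q^{-1/2}.
\end{gathered}
\end{equation}
In the chain rule expansion of $Z^IR$ with $|I|\le20$, at most one factor of each
product has degree above $10$. As $R$ vanishes to second order, for $n\le20$ we get
\begin{equation}\label{chain}
|R|_n\le C\eta t^{-1+\dl}q^{1/2}\big(|u|_n+|\p u|_n\big),\qquad
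|H|_n\le C\big(|u|_n+|\p u|_n\big).
\end{equation}
Similarly,
\begin{equation}\label{dR}
|\p R|\le C(|u|+|\p u|)(|\p u|+|\p^2u|)\le C\eta t^{-2+2\dl}.
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on
$[1/2,\infty)$. Note that $1-\chi(r/t)\le2q/t$. Define
\[
G=\tfrac12d^{ij}\om_i\om_j,\qquad h=\chi(r/t)\,G\,u,\qquad
\cL=\p_t+(1+h)\p_r .
\]
By \eqref{null}, \eqref{weak} and \eqref{chain},
\begin{equation}\label{speed}
H^{ij}\om_i\om_j-2h=2(1-\chi)Gu+\big(e^{ij}_k\pb_ku+R^{ij}\big)\om_i\om_j
=O(\eta t^{-2+2\dl}q^{3/2}).
\end{equation}
From now on $\Box_g$ is the linear operator $g^{ij}(u,\p u)\p^2_{ij}$.

\begin{lemma}\label{transport}
For every smooth $v$,
\[
|2\cL(r\p_tv)+r\Box_gv|\le Ct^{-1+2\dl}|v|_4 .
\]
\end{lemma}

\begin{proof}
By \eqref{gain}, $q|\p v|+q^2|\p^2v|+tq|\pb\p v|\le C|v|_4$. If $r\le t/2$, then
$q\ge t/2$, and both terms on the left of the asserted inequality are
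$O(|\p v|+t|\p^2v|)=O(t^{-1}|v|_4)$.

Let $r\ge t/2$, and put
$L=\p_t+\p_r=\om_\alpha\pb_\alpha=(t+r)^{-1}(S+\om_\alpha\Gamma_{0\alpha})$.
In polar coordinates, using $\p_r^2-\p_t^2=L^2-2L\p_t$,
\[
2L(r\p_tv)+rc^{ij}\p^2_{ij}v
=rL^2v+2Lv+\frac1r\sum_{\alpha<\beta}\Gamma_{\alpha\beta}^2v=O(t^{-1}|v|_4).
\]
Next, \eqref{hess}, \eqref{speed} and $|H|+|h|\le C\eta t^{-1+\dl}q^{1/2}$ give
\begin{align*}
rH^{ij}\p^2_{ij}v&=2hr\p_t^2v
+O\big(t^{-1+2\dl}q^{3/2}|\p^2v|+t^{\dl}q^{1/2}|\pb\p v|\big),\\
2h\p_r(r\p_tv)&=-2hr\p_t^2v
+O\big(t^{-1+\dl}q^{1/2}|\p v|+t^{\dl}q^{1/2}|\pb\p v|\big).
\end{align*}
All these errors are $O(t^{-1+2\dl}|v|_4)$. Add the three equations.
\end{proof}

\section{The phase and the sharp decay estimates}

We regard $h$ as a smooth function of $(t,r,\om)$ with $r\in\R$, equal to zero for
$r\le t/4$. A \emph{characteristic} is a solution of $dr/dt=1+h$ with $\om$ fixed.
The line $q=1$ is a characteristic. Hence a characteristic traced backward from a
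point of $\mathcal D$ stays in $\mathcal D$ until it meets $t=2$ or $r=0$. So if
$f(t,r,\om)$ is smooth up to $r=0$ and vanishes there, then
\begin{equation}\label{char}
\|f(t)\|_\infty\le\|f(2)\|_\infty+\int_2^t\|\cL f(\tau)\|_\infty\,d\tau ,
\end{equation}
with the norms taken over the time slices of $\mathcal D$.

\begin{lemma}\label{first}
We have $|\p u|+|h_r|\le C\eta t^{-1}$, and
\begin{equation}\label{dH}
\p_lH^{ij}=e^{ij}_k\om_k\om_l\,\p_t^2u+O(\eta t^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{transport} and \eqref{weak} give $|\cL(r\p_tu)|\le C\eta t^{-3/2+3\dl}$,
which is integrable. So $|r\p_tu|\le C\eta$ by \eqref{char}, and $t|\p u|\le C\eta$
by \eqref{recover}. Next, $|h_r|\le C(|\p u|+|u|/t)\le C\eta/t$. Finally, \eqref{dH}
follows by differentiating \eqref{taylor} and using \eqref{hess}, \eqref{weak} and
\eqref{dR}.
\end{proof}

Define the phase $\rho(t,r,\om)$ by
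\[
\cL\rho=0,\qquad \rho|_{t=2}=q\quad(r\in\R).
\]
It is smooth, and $\rho=q$ both for $q\le1$ and for $r\le t/4$. The function
$\mu=-\rho_r$ satisfies $\cL\mu=-h_r\mu$ and $\mu|_{t=2}=1$. Lemma \ref{first} and the
formula $\rho=1+\int_r^{t-1}\mu\,dr'$ show that in $\mathcal D$
\begin{equation}\label{mu}
t^{-C\eta}\le\mu\le t^{C\eta},\qquad t^{-C\eta}q\le\rho\le t^{C\eta}q,\qquad \rho\ge1 .
\end{equation}
Put
\[
\psi=4\rho^{-1/4},\qquad K=\psi_r=\mu\rho^{-5/4}.
\]
Then $0<\psi\le4$, $\cL\psi=0$, and
\begin{equation}\label{K}
\cL K=-h_rK,\qquad t^{-C\eta}q^{-5/4}\le K\le t^{C\eta}q^{-5/4}.
\end{equation}
The next lemma shows that $K$ carries all the growth of $t\,\p^2u$.

\begin{lemma}\label{second}
There is a constant $\kappa>0$, depending only on the functions $g^{ij}$, such that
\[
|\p^2u|+|h_{rr}|\le\kappa\eta\,t^{-1}K .
\]
\end{lemma}

\begin{proof}
Let $\phi=r\p_t^2u$, so that $|\phi|\le C\eta t^\dl q^{-3/2}$. Differentiating the
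equation and using \eqref{hess}, \eqref{Q}, \eqref{weak} and \eqref{dR}, we find
\[
r\Box_gu_t=-r\big(u_td^{ij}\p^2_{ij}u+Q(u_t,u)+\p_tR^{ij}\,\p^2_{ij}u\big)
=-2Gu_t\phi+O(\eta t^{-2+3\dl}q^{-1}).
\]
Moreover,
\[
h_r+Gu_t=\chi G\,Lu+(1-\chi)Gu_t+t^{-1}\chi'Gu=O(\eta t^{-2+\dl}q^{1/2}).
\]
Thus $r\Box_gu_t=2h_r\phi+O(\eta t^{-2+3\dl}q^{-1})$. Lemma \ref{transport} with
$v=u_t$ now gives $|\cL\phi+h_r\phi|\le C\eta t^{-2+3\dl}q^{-1/2}$. By \eqref{K},
\[
|\cL(\phi/K)|=|\cL\phi+h_r\phi|/K\le C\eta t^{-5/4+4\dl},
\]
and \eqref{char} yields $|\phi|\le C\eta K$.

Applying \eqref{recover} to $\p_ju$ and then to $\p_tu$, we get
$t|\p^2u|\le C(|\phi|+|\p u|_2)$. Also
\[
t|h_{rr}|\le C\big(t|\p^2u|+|\p u|+|u|/t\big).
\]
It remains to observe that
$|\p u|_2+|u|/t\le C\eta t^{-1+\dl}q^{-1/2}\le C\eta K$ by \eqref{weak} and \eqref{K}.
\end{proof}

\section{Weighted energy estimates}

With $\kappa$ from Lemma \ref{second}, we choose the weight
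\begin{equation}\label{W}
W=e^{\sigma(t)\psi},\qquad \sigma(t)=1+\kappa\eta\ln t .
\end{equation}
Clearly $W\ge1$, and $W\le C$ at $t=2$. In this section $v$ is any smooth function
vanishing for $q\le1$, and spatial integrals are taken over $|x|\le t-1$.

\begin{lemma}\label{hardy}
The function $W\mu$ is nondecreasing in $r$, and
\[
\int K^2v^2W\,dx\le2\int|\p_rv|^2W\,dx .
\]
\end{lemma}

\begin{proof}
The function $f=\ln(W\mu)$ satisfies $\cL f=\kappa\eta t^{-1}\psi-h_r$. By Lemma
\ref{second},
\[
(\cL+h_r)f_r=\kappa\eta t^{-1}K-h_{rr}\ge0 .
\]
At $t=2$ and near $r=0$ we have $\mu=1$, so $f_r=\sigma K>0$ there. Integration along
characteristics gives $f_r\ge0$ in $\mathcal D$.

Fix $t$ and $\om$, and put $A=\int_0^{t-1}|v_r|^2Wr^2\,dr$. By Cauchy--Schwarz and the
monotonicity of $r^2W\mu$,
\[
v(r)^2\le A\int_r^{t-1}\frac{\mu\,dr'}{r'^2W\mu}\le\frac{A\rho}{r^2W\mu}.
\]
Hence $K^2v^2Wr^2\le A\mu\rho^{-3/2}$. Since
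$\int_0^{t-1}\mu\rho^{-3/2}\,dr\le\int_1^\infty\rho^{-3/2}\,d\rho=2$, integration in
$r$ and $\om$ proves the inequality.
\end{proof}

Next we check that the gradient of $\psi$ is almost null for $g$.

\begin{lemma}\label{eikonal}
Write $\p_i\psi=K\xi_i$ and $\xi_i=\om_i+\zeta_i$. Then $\zeta_0=-h$, and
\[
\sigma K\big(|\zeta|^2+|g^{ij}\xi_i\xi_j|\big)\le C\eta t^{-1}.
\]
\end{lemma}

\begin{proof}
The equation $\cL\psi=0$ gives $\zeta_0=-h$. The spatial part of $\zeta$ is the
angular part of $-\mu^{-1}\nabla_x\rho$. Let $\Omega$ be one of the rotations
$\Gamma_{\alpha\beta}$. Then $\cL\Omega\rho=\mu\,\Omega h$ and
$|\Omega h|\le C|u|_2$, so \eqref{weak} and \eqref{mu} give
\[
|\cL(\rho^{-1/2}\Omega\rho)|\le C\eta t^{-1+\dl+C\eta}.
\]
Since $\Omega\rho$ vanishes at $t=2$ and for $r\le t/4$, it follows from \eqref{char}
that $r^{-1}|\Omega\rho|\le C\eta t^{-1+\dl+C\eta}\rho^{1/2}$. Therefore
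$|\zeta|\le C\eta t^{-1+2\dl}q^{1/2}$.

Now $c^{ij}\om_i\om_j=0$ and $c^{ij}\om_i\zeta_j=-h$. By \eqref{speed},
\[
g^{ij}\xi_i\xi_j=H^{ij}\om_i\om_j-2h+O(|\zeta|^2+|H||\zeta|)
=O(\eta t^{-2+4\dl}q^{3/2}).
\]
The same bound holds for $|\zeta|^2$, while $\sigma K\le t^\dl q^{-5/4}$. The product
is at most $C\eta t^{-7/4+5\dl}$.
\end{proof}

Write $v_i=\p_iv$, and introduce the energy current
\[
P^i[v]=\tfrac12\dl^i_0\,g^{jk}v_jv_k-g^{ij}v_jv_t ,
\]
where $\dl^i_0$ is the Kronecker symbol. Its time component
$P^0=\frac12(-g^{00}v_t^2+g^{\alpha\beta}v_\alpha v_\beta)$ lies between
$\frac14|\p v|^2$ and $|\p v|^2$.

\begin{proposition}\label{energy}
We have
\[
\frac d{dt}\int P^0[v]W\,dx+\frac1{16}\int K|\pb v|^2W\,dx
\le\frac{C\eta}t\int|\p v|^2W\,dx+\int|\Box_gv|\,|\p v|\,W\,dx .
\]
\end{proposition}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{div}
\p_i(WP^i)=W\big(-v_t\Box_gv+B+\sigma'\psi P^0+\sigma K\xi_iP^i\big),
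\end{equation}
where $B=\frac12(\p_tH^{ij})v_iv_j-(\p_iH^{ij})v_jv_t$. The term $\sigma'\psi P^0$ is
at most $C\eta t^{-1}|\p v|^2$.

In $B$ we substitute \eqref{dH} and $v_j=\pb_jv-\om_jv_t$. The coefficient of
$v_t^2\,\p_t^2u$ vanishes by \eqref{null}. Using Lemma \ref{second} and $K\le t$, we
obtain
\[
|B|\le\frac{C\eta}t\big(|\p v|^2+K|\pb v||\p v|\big)
\le\frac{C\eta}t|\p v|^2+C\eta K|\pb v|^2 .
\]

For the last term of \eqref{div}, put $\theta_i=v_i-\xi_iv_t/\xi_0$. Then
$\theta_0=0$, and expanding $g^{ij}\theta_i\theta_j$ gives
\begin{equation}\label{square}
\xi_iP^i=\frac{\xi_0}2\,g^{\alpha\beta}\theta_\alpha\theta_\beta
-\frac{v_t^2}{2\xi_0}\,g^{ij}\xi_i\xi_j .
\end{equation}
Here $\xi_0=-1-h\le-3/4$ and
$g^{\alpha\beta}\theta_\alpha\theta_\beta\ge\frac34|\theta|^2$. Also
$\theta_\alpha=\pb_\alpha v+O(|\zeta||v_t|)$, so
$|\theta|^2\ge\frac12|\pb v|^2-C|\zeta|^2v_t^2$. By Lemma \ref{eikonal} and
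$\sigma\ge1$,
\[
\sigma K\xi_iP^i\le-\frac18K|\pb v|^2+\frac{C\eta}t|\p v|^2 .
\]
Now integrate \eqref{div} in $x$. There is no boundary term, because $\p v=0$ at $q=1$
and $W$ is Lipschitz across $r=0$.
\end{proof}

\section{Higher order estimates}

Set
\[
D_n=|\p u|_n+K|u|_n .
\]
In the following commutator inequality, the loss $t^{C\eta}$ multiplies only terms of
lower degree.

\begin{lemma}\label{comm}
Let $0\le n\le20$, and suppose that
\begin{equation}\label{hyp}
|\p u|_{\min(n-1,12)}\le C\eta t^{-1+C\eta}q^{-1/4}.
\end{equation}
Then for $|I|\le n$,
\begin{equation}\label{commute}
|\Box_gZ^Iu|\le\frac{C\eta}t\big(D_n+K|\pb u|_n+t^{C\eta}D_{n-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|I|=n\ge1$. Let $\hat Z^I$ be $Z^I$ with each $S$ replaced by $S+2$.
Then $c^{ij}\p^2_{ij}Z^I=\hat Z^Ic^{ij}\p^2_{ij}$, so the equation gives
\[
\Box_gZ^Iu=H^{ij}\p^2_{ij}Z^Iu-\hat Z^I(H^{ij}\p^2_{ij}u).
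\]
The operator $\hat Z^I-Z^I$ has degree at most $n-2$. By Leibniz' rule and
\eqref{order}, the right side is therefore a sum of terms of three kinds:
\begin{itemize}
\item[(a)] $-(Z^IH^{ij})\,\p^2_{ij}u$;
\item[(b)] $-(\p_lH^{ij})\,\p^2_{ij}Z^Ju$ with $|J|=n-1$;
\item[(c)] $O(|H|_m|\p^2u|_s)$ with $m+s\le n$, $m\le n-1$ and $s\le n-2$.
\end{itemize}

(a) By \eqref{taylor}, \eqref{order}, \eqref{chain} and $|\p u|_{n-2}\le C|u|_n$,
\[
Z^IH^{ij}=e^{ij}_k\p_kZ^Iu+O\big(|u|_n+t^{-1+\dl}q^{1/2}|\p u|_n\big).
\]
Using \eqref{Q} for $Q(Z^Iu,u)$, we bound the term (a) by
\[
C|\p^2u|\big(|u|_n+|\pb u|_n\big)
+C\big(|\pb\p u|+t^{-1+\dl}q^{1/2}|\p^2u|\big)|\p u|_n .
\]
By Lemma \ref{second} and \eqref{weak}, this is at most
$C\eta t^{-1}(D_n+K|\pb u|_n)$.

(b) The operators $\p_jZ^J$ have degree $n$. By \eqref{dH}, \eqref{hess} and
\eqref{null}, the term (b) is bounded by $C\eta t^{-1}|\p u|_n+C|\p^2u||\pb u|_n$.
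Lemma \ref{second} gives the same bound as in (a).

(c) Suppose first that $m\le12$. We integrate \eqref{hyp} in $r$ from $q=1$, and use
\eqref{chain} and $aq^{3/4}\le q+a^4$, to get
\begin{equation}\label{split}
|H|_m\le C\eta t^{-1+C\eta}q^{3/4}\le\frac{C\eta}t\big(q+t^{4C\eta}\big).
\end{equation}
Since $s\le n-2$, we have both $q|\p^2u|_s\le C|\p u|_n$ and
$|\p^2u|_s\le C|\p u|_{n-1}$. Thus the term is at most
$C\eta t^{-1}(D_n+t^{C\eta}D_{n-1})$.

If $m\ge13$, then $s\le7$ and \eqref{hyp} holds with degree $12$. By \eqref{gain} and
\eqref{K},
\[
|\p^2u|_s\le Cq^{-1}|\p u|_9\le C\eta t^{-1+C\eta}K .
\]
Since $m\le n-1$, \eqref{chain} and \eqref{K} give $K|H|_m\le Ct^{C\eta}D_{n-1}$.
This completes the proof.
\end{proof}

We shall use \eqref{commute} twice, each time with the following consequence of
Gronwall's inequality. If $X_n\ge0$ is continuous, $0\le X_{n-1}\le Cat^{C\eta}$, and
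\begin{equation}\label{gron}
X_n(t)\le Ca+C\eta\int_2^t\big(X_n(\tau)+\tau^{C\eta}X_{n-1}(\tau)\big)\frac{d\tau}\tau,
\end{equation}
then $X_n\le C'at^{C'\eta}$, with $C'$ depending only on $C$. Indeed,
$\gamma\eta\int_2^t\tau^{\gamma\eta-1}d\tau\le t^{\gamma\eta}$ for every $\gamma>0$.

\begin{proposition}\label{decay}
We have $|\p u|_{12}\le C\eta t^{-1+C\eta}q^{-1/4}$. Consequently \eqref{commute}
holds for all $n\le20$.
\end{proposition}

\begin{proof}
Let $b=\mu\rho^{-1/4}$. Then $\cL b=-h_rb$ and
$t^{-C\eta}\le bq^{1/4}\le t^{C\eta}$. For $n\le12$ put
\[
M_n(t)=\|\,t|\p u|_n/b\,\|_\infty .
\]
We prove $M_n\le C\eta t^{C\eta}$ by induction on $n$, starting from $M_{-1}=0$. The
induction hypothesis implies \eqref{hyp}, so \eqref{commute} is available.

Integration from $q=1$ gives
$t|u|_n\le M_n\int_r^{t-1}b\,dr'\le\frac43M_n\rho^{3/4}$. Since $K\rho^{3/4}\le b$,
we have $D_n\le Ct^{-1}M_nb$, and likewise for $n-1$.

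Let $\phi_I=r\p_tZ^Iu$ with $|I|\le n$. By \eqref{weak} and \eqref{K}, both
$t^{-1+2\dl}|Z^Iu|_4$ and $K|\pb u|_n$ are $O(\eta t^{-2+3\dl}q^{1/2})$. Hence Lemmas
\ref{transport}, \ref{first} and \ref{comm} give
\[
|\cL(\phi_I/b)|=\frac{|\cL\phi_I+h_r\phi_I|}b
\le\frac{C\eta}t\big(M_n+t^{C\eta}M_{n-1}\big)+C\eta t^{-5/4+4\dl}.
\]
At $t=2$ we have $|\phi_I/b|\le C\eta$. Moreover, by \eqref{recover} and \eqref{weak},
\[
\frac{t|\p u|_n}b\le C\sum_{|I|\le n}\frac{|\phi_I|}b+C\frac{|u|_{14}}b
\le C\sum_{|I|\le n}\frac{|\phi_I|}b+C\eta .
\]
By \eqref{char}, the function $M_n$ satisfies \eqref{gron} with $a=\eta$. This
completes the induction.
\end{proof}

\begin{proposition}\label{top}
There is $C_0\ge1$, depending only on the functions $g^{ij}$, such that
\[
E(t)\le C_0E(2)\,t^{C_0\eta}\qquad(2\le t\le T).
\]
\end{proposition}

\begin{proof}
Let $X_n=\int|\p u|_n^2W\,dx$ for $n\le20$. By Lemma \ref{hardy},
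$\int D_n^2W\,dx\le CX_n$. From \eqref{commute} and $K\le t$ we get, for $|I|\le n$,
\[
\int|\Box_gZ^Iu|\,|\p Z^Iu|\,W\,dx
\le\frac{C\eta}t\big(X_n+t^{C\eta}X_{n-1}\big)+C\eta\int K|\pb u|_n^2W\,dx .
\]
Apply Proposition \ref{energy} to $v=Z^Iu$ and sum over $|I|\le n$. For small $\eta$,
the last integral above is absorbed by the left side. Integration in time shows that
$X_n$ satisfies \eqref{gron} with $a=E(2)$. By induction from $X_{-1}=0$, we obtain
$X_{20}\le CE(2)t^{C\eta}$. Finally, $E\le X_{20}$ because $W\ge1$.
\end{proof}

\section{The proof of Theorem \ref{main}}

At $t=2$, the higher time derivatives of $u$ are determined by the data through the
equation. They are supported in $B(0,1)$ and are $O(\ve)$ in every $C^k$ norm. Hence
$E(2)\le C_1\ve^2$ for $\ve\le1$, where $C_1\ge1$ depends only on $g^{ij}$, $u_0$ and
$u_1$. Set
\[
\eta=2\sqrt{C_0C_1}\,\ve,
\]
and take $\ve_0\le1$ so small that $\eta\le\eta_0$ and $C_0\eta\le2\dl$ for
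$\ve<\ve_0$.

Then \eqref{boot} holds strictly at $t=2$. If it holds on $[2,T]$ with $T<T^*$, then
Proposition \ref{top} gives
\[
E(t)\le C_0C_1\ve^2t^{C_0\eta}\le\tfrac14\eta^2t^{2\dl}\qquad(2\le t\le T).
\]
By continuity, \eqref{boot} holds on all of $[2,T^*)$. Thus
$|u|+|\p u|+|\p^2u|\le C\eta$ there by \eqref{weak}, and $T^*=\infty$ by (I). After
decreasing $\ve_0$ if necessary, this bound also keeps $(u,\p u)$ in the neighborhood
where $g^{ij}$ was not modified. The two decay estimates follow from Lemma
\ref{first}, Lemma \ref{second} and \eqref{K}. Translating time back completes the
proof of Theorem \ref{main}. \qed

\end{document}
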